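\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\diff}{\,\mathrm{d}}

\title[Nonlinear weak error expansion: a short proof]{A short proof of the
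nonlinear weak error expansion for McKean-Vlasov stochastic differential
equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jourdain and Le \cite{JL} showed that the error of the Euler-Maruyama scheme
for a McKean-Vlasov equation with smooth coefficients, measured by a smooth
functional of the law, has an expansion to every order in the time-step. Their
argument rests on the regularity of the master partial differential equation.
We give a short proof, in any dimension and for general coefficients, that uses
no partial differential equation. We regard the output of the scheme as a
function of its step sizes. Its derivatives are bounded independently of the
number of steps, and it ignores steps of length zero. It follows that the weak
error expansion is a limiting case of the expansion of the bias of a smooth
function of a sample mean.
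\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix $T\in(0,\infty)$ and put $\bT\coloneqq[0,T]$. On a filtered probability
space $(\Omega,\mathcal{A},\{\cF_t\}_{t\ge0},\bP)$ satisfying the usual
conditions, we are given a $d$-dimensional Brownian motion $B$ and a
square-integrable $\cF_0$-measurable random vector $X_0$. We write $\cL(Y)$ for
the law of $Y$, and $(\sP_2(\bR^d),\sW_2)$ for the quadratic Wasserstein space.
For coefficients
\[
b\colon\bT\times\bR^d\times\sP_2(\bR^d)\to\bR^d,\qquad
\sigma\colon\bT\times\bR^d\times\sP_2(\bR^d)\to\bR^d\otimes\bR^d,
\]
the McKean-Vlasov SDE reads
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t b(s,X_s,\mu_s)\diff s+\int_0^t\sigma(s,X_s,\mu_s)\diff B_s,
\qquad \mu_s\coloneqq\cL(X_s).
\end{equation}
Our coefficients will be bounded and Lipschitz in all their variables, in which
case \eqref{eq:sde} has a unique strong solution \cite[Theorem 4.21]{CD}. With
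$\tau^n_s\coloneqq\frac Tn\lfloor\frac{ns}{T}\rfloor$, its Euler-Maruyama
scheme with $n$ steps is
\begin{equation}\label{eq:euler}
X^n_t=X_0+\int_0^t b(\tau^n_s,X^n_{\tau^n_s},\mu^n_{\tau^n_s})\diff s
+\int_0^t\sigma(\tau^n_s,X^n_{\tau^n_s},\mu^n_{\tau^n_s})\diff B_s,
\qquad \mu^n_s\coloneqq\cL(X^n_s).
\end{equation}

This note gives a new proof of the main theorem of Jourdain and Le \cite{JL},
restated below as Theorem \ref{thm:main}: when $b$, $\sigma$ and
$\cU\colon\sP_2(\bR^d)\to\bR$ are smooth, there are constants $C_1,C_2,\ldots$
such that, for each $m\ge1$,
\[
\cU(\mu^n_T)-\cU(\mu_T)=\sum_{i=1}^m\frac{C_i}{n^i}
+\cO\Big(\frac1{n^{m+1}}\Big).
\]

We first recall how such expansions have been obtained. For a linear $\cU$ and
coefficients that do not depend on the measure, the result is due to Talay and
Tubaro \cite{TT}, who used the backward Kolmogorov equation. Under
non-degeneracy assumptions, irregular test functions were treated by Bally and
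Talay \cite{BT} and by Guyon \cite{Gu}. The proof in \cite{JL}, which is the
only one we know in the nonlinear case, replaces the Kolmogorov equation by the
master PDE on $\sP_2(\bR^d)$. Building on \cite{BLPR,CST}, it shows that the
solution of this PDE is smooth in time and measure. It then represents the
error by iterated time integrals, and expands these integrals one after the
other. The regularity step is the longest one. It is written out in
\cite[Section 5]{JL} for $d=1$ in two cases: when $(b,\sigma)$ do not depend on
the measure, and when $b=0$ and $\sigma$ does not depend on the space variable.

Our argument is the following. Let $f_N(h_1,\ldots,h_N)$ be the value of $\cU$
at the terminal law of the scheme with step sizes $h_1,\ldots,h_N$. Throw $n$
balls of mass $T/n$ independently and uniformly into $N$ boxes, and take the
mass in the $k$-th box as the $k$-th step size. When $N$ is large, the balls
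are likely to fall into distinct boxes. Since steps of length zero have no
effect, we then recover exactly the scheme \eqref{eq:euler}. On the other hand,
the vector of masses is the mean of $n$ i.i.d.\ random vectors. The expectation
of a smooth function of such a mean has an expansion in powers of $1/n$, and it
only remains to check that this expansion is uniform in $N$.

The ingredients have precedents. Expanding the bias of a function of a sample
mean goes back to the work of Voronovskaya and Bernstein on Bernstein
polynomials \cite{Be}. Infinite-dimensional versions appear in \cite{CST} for
empirical measures and in \cite[Section 3]{Ko} for Banach spaces. We prove the
version we need, by an argument in the spirit of Hoeffding's decomposition
\cite{Ho}. Polynomials that ignore zero coordinates are the quasi-symmetric
functions \cite{Ge}, and it is classical that their values at
$(\frac1n,\ldots,\frac1n)$ are polynomial in $\frac1n$. Levin and
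Chandrasekaran \cite{LC1,LC2} use random binning and sampling to compare
problems across dimensions, in particular for functions unchanged by
zero-padding. Alfonsi and Bally \cite{AB} use random time grids for another
purpose, the construction of high-order schemes. We also use Whitney's lemma on
even functions \cite{Wh}. We have not seen the reduction of a weak error
expansion to a bias expansion elsewhere.

Compared with \cite{JL}, the proof is simpler in two respects.
\begin{itemize}
\item We only differentiate a finite recursion with respect to real
parameters, and one discrete Gronwall estimate controls the derivatives, for
general $(b,\sigma)$ and $d$. The solution of \eqref{eq:sde} is never
differentiated. It enters only through the convergence $\mu^n_T\to\mu_T$.
\item All orders are obtained at once, from Newton's and Taylor's formulas.
Neither iterated time integrals nor It\^o's formula along flows of measures are
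needed.
\end{itemize}

The following notation is in force throughout.
\begin{itemize}
\item $\bN=\{0,1,\ldots\}$ and $\bN^*=\bN\setminus\{0\}$. The norm of
$L^p(\bP)$ is $\|\cdot\|_p$.
\item On $\bR^N$, the canonical basis is $e_1,\ldots,e_N$ and the $\ell^1$ norm
is $|\cdot|_1$. For $\alpha\in\bN^N$, $\partial^\alpha$ is the corresponding
partial derivative and $|\alpha|$ is its order.
\item $S_N\coloneqq\{h\in[0,\infty)^N;\ \sum_kh_k\le T\}$ and
$\Lambda_N\coloneqq\{\lambda\in\bR^N;\ \sum_k\lambda_k^2\le T\}$.
\item A function on a closed convex set with non-empty interior is $C^r$ if it
is so in the interior and if it and its derivatives up to order $r$ extend
continuously to the boundary. The chain rule and Taylor's formula then hold up
to the boundary.
\item $\|f\|_{C^r}\coloneqq\max_{|\alpha|\le r}\sup|\partial^\alpha f|$.
Whatever the dimension, the $r$-th differential of $f$ satisfies
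\begin{equation}\label{eq:l1}
|D^rf(h)(\xi_1,\ldots,\xi_r)|\le\|f\|_{C^r}\,|\xi_1|_1\cdots|\xi_r|_1 .
\end{equation}
\end{itemize}
As in \cite{JL}, every square-integrable law on a Euclidean space is assumed to
be the law of an $\cF_0$-measurable random variable.

\section{Calculus on \texorpdfstring{$\sP_2(\bR^d)$}{P2(Rd)}}\label{sec:calc}

\subsection{Lions derivatives}

A map $U\colon\sP_2(\bR^d)\to\bR$ is \emph{L-differentiable} when
$X\mapsto U(\cL(X))$ is Fr\'echet differentiable on $L^2(\cF_0;\bR^d)$. The
gradient at $X$ then has the form $\partial_\mu U(\cL(X);X)$, where the function
$\partial_\mu U(\mu;\cdot)\colon\bR^d\to\bR^d$ is determined $\mu$-a.e.\
\cite[Section 5.2]{CD}. We only deal with jointly continuous versions of
$\partial_\mu U$. There is at most one such version, because measures with full
support are dense in $\sP_2(\bR^d)$. If $\partial_\mu U$ is Lipschitz, then
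\begin{equation}\label{eq:mv}
\begin{aligned}
U(\cL(X+Y))-U(\cL(X))
&=\int_0^1\bE\big[\partial_\mu U(\cL(X+\theta Y);X+\theta Y)\cdot Y\big]
\diff\theta\\
&=\bE\big[\partial_\mu U(\cL(X);X)\cdot Y\big]+\cO(\|Y\|_2^2),
\end{aligned}
\end{equation}
where the implied constant depends only on the Lipschitz constant. As
\eqref{eq:mv} involves only the law of $(X,Y)$, it holds for square-integrable
vectors on any probability space. Higher derivatives
$\partial^q_\mu U(\mu;v_1,\ldots,v_q)$ are obtained by applying $\partial_\mu$
entry by entry, the previous variables $v_j$ being frozen.

\subsection{Functions differentiable in measure}

We work with the class $\sM_b^\infty$ of \cite[Section 2.2]{JL}.

\begin{definition}\label{def:smooth}
A map $U\colon\bT\times\bR^d\times\sP_2(\bR^d)\to\bR$ is \emph{of class
$\sM^\infty_b$}, or \emph{smooth}, if each of the mixed derivatives
\begin{equation}\label{eq:mixed}
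\nabla_{v_q}^{\ell_q}\cdots\nabla_{v_1}^{\ell_1}\,\partial_\mu^q\,
\partial_{x_d}^{i_d}\cdots\partial_{x_1}^{i_1}\,\partial_t^{i_0}
U(t,x,\mu;v_1,\ldots,v_q),
\qquad q,i_0,\ldots,i_d,\ell_1,\ldots,\ell_q\in\bN,
\end{equation}
including $U$ itself, exists for $t\in(0,T)$, extends to a jointly continuous
function for $t\in\bT$, is bounded, and is Lipschitz in $(x,\mu,v)$ uniformly in
$t$. We denote by $\cD(U)$ the set of scalar entries of these derivatives. The
definition applies entrywise to $b$ and $\sigma$, and it applies to $\cU$ seen
as a function that is constant in $(t,x)$.
\end{definition}

The order of the derivations in \eqref{eq:mixed} is prescribed. The next lemma,
a form of Schwarz's theorem, says that this does not matter. Related statements
are in \cite[Lemma 5.1]{BLPR} and \cite[Section 2.2]{JL}.

\begin{lemma}\label{lem:schwarz}
Let $U$ be smooth and $G\in\cD(U)$. The partial derivatives of $G$ in its real
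variables and the entries of $\partial_\mu G$ exist and belong to $\cD(U)$.
\end{lemma}

We also need a chain rule for random variables that depend on a parameter.

\begin{definition}\label{def:family}
A \emph{regular family} on $\Lambda_N$ is a pair $W=(t,X)$, where
$t\colon\Lambda_N\to\bT$ is a deterministic $C^\infty$ map and
$\{X(\lambda)\}_{\lambda\in\Lambda_N}$ are square-integrable random vectors in
$\bR^d$, such that $\lambda\mapsto X(\lambda)$ is $C^\infty$ for every $\omega$
and $\sup_\lambda|\partial^\alpha X(\lambda)|\in L^p$ for all $\alpha\ne0$ and
$p<\infty$. We write
\[
U[W](\lambda)\coloneqq U\big(t(\lambda),X(\lambda),\cL(X(\lambda))\big).
\]
\end{definition}

\begin{lemma}\label{lem:chain}
Let $U$ be smooth and let $W$ be a regular family on $\Lambda_N$. Then $U[W]$
is $C^\infty$ in $\lambda$, and $\sup_\lambda|\partial^\alpha U[W]|\in L^p$ for
all $\alpha$ and $p<\infty$. Moreover, for $|\alpha|=r\ge1$ and
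$p\in[2,\infty)$, at every $\lambda$,
\begin{equation}\label{eq:chain}
\|\partial^\alpha U[W]\|_p\le C\,\|\partial^\alpha W\|_p
+C\Big(1+\max_{1\le|\beta|<r}\|\partial^\beta W\|_{pr}\Big)^r,
\end{equation}
where $\max\emptyset=0$ and $C$ depends only on $(U,r,d)$.
\end{lemma}

Both lemmas are proved in Section \ref{sec:aux}.

\section{Main result}\label{sec:main}

We prove the following statement.

\begin{theorem}[Jourdain and Le \cite{JL}]\label{thm:main}
Let $b$, $\sigma$ and $\cU$ be of class $\sM_b^\infty$. There are real numbers
$\{C_i\}_{i\ge1}$ such that, for each $m\in\bN^*$,
\[
\sup_{n\in\bN^*}\ n^{m+1}
\Big|\,\cU(\mu^n_T)-\cU(\mu_T)-\sum_{i=1}^m\frac{C_i}{n^i}\Big|<\infty .
\]
\end{theorem}

Let $Z_1,Z_2,\ldots$ be independent standard Gaussian vectors in $\bR^d$,
independent of $X_0$. For $\lambda\in\Lambda_N$, we define
$W_k=(t_k,\bar X_k)$, $0\le k\le N$, by $W_0\coloneqq(0,X_0)$ and
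\begin{equation}\label{eq:scheme}
t_k\coloneqq t_{k-1}+\lambda_k^2,\qquad
\bar X_k\coloneqq\bar X_{k-1}+\lambda_k^2\,b[W_{k-1}]
+\lambda_k\,\sigma[W_{k-1}]Z_k .
\end{equation}
This is the Euler-Maruyama scheme with step sizes
$\lambda_1^2,\ldots,\lambda_N^2$. Since $Z_k$ is symmetric and independent of
$\bar X_{k-1}$, the pair $(t_k,\cL(\bar X_k))$ is determined by
$(t_{k-1},\cL(\bar X_{k-1}))$ and $\lambda_k^2$. We may therefore define
$f_N\colon S_N\to\bR$ by
\[
f_N(\lambda_1^2,\ldots,\lambda_N^2)\coloneqq\cU(\cL(\bar X_N(\lambda))).
\]
A step with $\lambda_k=0$ leaves $W_{k-1}$ unchanged. Hence
\begin{equation}\label{eq:zero}
f_N(h)=\cU(\mu^n_T)\quad
\text{if $n$ coordinates of $h$ equal $T/n$ and the others equal $0$.}
\end{equation}

The first ingredient is the smoothness of $f_N$, uniformly in $N$.

\begin{proposition}\label{prop:smooth}
Under the assumptions of Theorem \ref{thm:main}, each $f_N$ is $C^\infty$ on
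$S_N$, and $K_r\coloneqq\sup_N\|f_N\|_{C^r}$ is finite for every $r\in\bN$.
\end{proposition}

The second one is a bias expansion whose constants do not depend on the
dimension.

\begin{lemma}\label{lem:bias}
Let $m\in\bN^*$, let $f\colon S_N\to\bR$ be $C^\infty$ with
$\|f\|_{C^{2m+2}}\le K$, and let $Y_1,Y_2,\ldots$ be i.i.d.\ with values in
$S_N$. There is a polynomial $P$ of degree at most $m$, with coefficients
bounded by $C$, such that
\[
\Big|\,\bE f\Big(\frac{Y_1+\cdots+Y_n}{n}\Big)-P\Big(\frac1n\Big)\Big|
\le\frac{C}{n^{m+1}}\qquad\text{for all }n\in\bN^*.
\]
Here $C$ depends only on $(m,T,K)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $m\in\bN^*$. For $N\in\bN^*$, let $Y_1,Y_2,\ldots$ be independent and
uniformly distributed on $\{Te_1,\ldots,Te_N\}\subset S_N$. With probability at
least $1-\binom n2/N$, the vectors $Y_1,\ldots,Y_n$ are distinct. On this
event, \eqref{eq:zero} gives $f_N(\frac1n\sum_{j\le n}Y_j)=\cU(\mu^n_T)$. Since
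$|f_N|$ and $|\cU(\mu^n_T)|$ are at most $K_0$,
\[
\Big|\,\cU(\mu^n_T)-\bE f_N\Big(\frac{Y_1+\cdots+Y_n}{n}\Big)\Big|
\le\frac{K_0n^2}{N}.
\]
By Proposition \ref{prop:smooth} and Lemma \ref{lem:bias}, there are a constant
$C$ and polynomials $P_N$ of degree at most $m$, with coefficients bounded by
$C$, such that
\[
\Big|\,\cU(\mu^n_T)-P_N\Big(\frac1n\Big)\Big|
\le\frac{C}{n^{m+1}}+\frac{K_0n^2}{N}\qquad\text{for all }n,N\in\bN^*.
\]
Let $N\to\infty$ along a subsequence on which the $m+1$ coefficients of $P_N$
converge, to $C_0,\ldots,C_m$ say. We obtain
\[
\Big|\,\cU(\mu^n_T)-\sum_{i=0}^m\frac{C_i}{n^i}\Big|\le\frac{C}{n^{m+1}}
\qquad\text{for all }n\in\bN^*.
\]
The coefficients of an asymptotic expansion are unique, so $C_i$ does not
depend on the choice of $m\ge i$.

It remains to see that $C_0=\lim_n\cU(\mu^n_T)$ equals $\cU(\mu_T)$, which is
the usual convergence of the scheme. As $b$ and $\sigma$ are bounded,
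$\|X^n_s-X^n_{\tau^n_s}\|_2^2\le C'/n$. As they are Lipschitz in $(t,x,\mu)$,
subtracting \eqref{eq:euler} from \eqref{eq:sde} and using It\^o's isometry
gives
\[
\|X_t-X^n_t\|_2^2\le C'\int_0^t\|X_s-X^n_s\|_2^2\diff s+\frac{C'}n,
\qquad t\in\bT,
\]
with $C'$ independent of $n$. By Gronwall's lemma,
$\sW_2(\mu^n_T,\mu_T)\to0$, and we conclude by continuity of $\cU$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:smooth}}

By Lemma \ref{lem:chain} and induction on $k$, each $W_k$ is a regular family
on $\Lambda_N$. Together with its derivatives, it is measurable with respect to
$(X_0,Z_1,\ldots,Z_k)$. Setting $\hat b\coloneqq\binom1b$ and
$\hat\sigma\coloneqq\binom0\sigma$, which are smooth, we rewrite
\eqref{eq:scheme} as
\begin{equation}\label{eq:sum}
W_k=W_0+\sum_{j=1}^k\big\{\lambda_j^2\,\hat b[W_{j-1}]
+\lambda_j\,\hat\sigma[W_{j-1}]Z_j\big\}.
\end{equation}

\smallskip
\textit{Step 1: for all $r\in\bN^*$ and $p\in[2,\infty)$, the norm
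$\|\partial^\alpha W_k\|_p$ is bounded uniformly in $N$, $k\le N$,
$\lambda\in\Lambda_N$ and $|\alpha|=r$.}
We argue by induction on $r$. Assume the claim for all orders in
$\{1,\ldots,r-1\}$ and all $p$; this is void when $r=1$. Fix $p$ and $\alpha$
with $|\alpha|=r$, and let $C$ denote constants that depend only on
$(b,\sigma,d,T,r,p)$. For $U\in\{\hat b,\hat\sigma\}$, the boundedness of $U$
and \eqref{eq:chain} yield
\begin{equation}\label{eq:ind}
\|\partial^\beta U[W_k]\|_p\le C\quad\text{for }0\le|\beta|<r,\qquad
\|\partial^\alpha U[W_k]\|_p\le C\big(1+\|\partial^\alpha W_k\|_p\big).
\end{equation}
Leibniz's rule applied to \eqref{eq:sum} gives
\[
\partial^\alpha W_k=\sum_{j=1}^k\lambda_j^2\,\partial^\alpha\hat b[W_{j-1}]
+\sum_{j=1}^k\lambda_j\,\partial^\alpha\hat\sigma[W_{j-1}]Z_j
+\sum_{j=1}^kR_j,
\]
where, omitting the terms whose integer prefactor vanishes,
\[
R_j\coloneqq2\alpha_j\lambda_j\,\partial^{\alpha-e_j}\hat b[W_{j-1}]
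+\alpha_j(\alpha_j-1)\,\partial^{\alpha-2e_j}\hat b[W_{j-1}]
+\alpha_j\,\partial^{\alpha-e_j}\hat\sigma[W_{j-1}]Z_j .
\]
By \eqref{eq:ind}, $\|R_j\|_p\le C\alpha_j$. Thus the third sum has norm at
most $Cr$, however large $N$ is. For the first sum, we use the Cauchy-Schwarz
inequality and $\sum_j\lambda_j^2\le T$. The terms of the second sum are
martingale differences. For such a sequence $\{M_j\}$, Burkholder's square
function inequality \cite{Bu} and the triangle inequality in $L^{p/2}$ give
\[
\Big\|\sum_jM_j\Big\|_p^2\le C\,\Big\|\sum_j|M_j|^2\Big\|_{p/2}
\le C\sum_j\|M_j\|_p^2 .
\]
With \eqref{eq:ind}, we find that
$\rho_k\coloneqq1+\|\partial^\alpha W_k\|_p^2$ satisfies
\[
\rho_k\le C+C\sum_{j=1}^k\lambda_j^2\,\rho_{j-1},\qquad 0\le k\le N.
\]
Therefore $\rho_k\le C\prod_{j\le k}(1+C\lambda_j^2)\le Ce^{CT}$, which proves
the claim.

Now let
$F_N(\lambda)\coloneqq f_N(\lambda_1^2,\ldots,\lambda_N^2)=\cU[W_N](\lambda)$.
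By Step 1 and Lemma \ref{lem:chain}, this deterministic function is $C^\infty$
on $\Lambda_N$, and
\begin{equation}\label{eq:FN}
\sup_N\|F_N\|_{C^r}<\infty\qquad\text{for every }r\in\bN.
\end{equation}

\smallskip
\textit{Step 2: from $F_N$ to $f_N$.} This is Whitney's lemma \cite{Wh}, which
we reprove to keep track of the constants. Let $F$ be $C^\infty$ on $\Lambda_N$
and even in each variable. Then $\partial_iF$ vanishes on $\{\lambda_i=0\}$, so
\[
\partial_iF=2\lambda_i\,J_iF,\qquad\text{where}\quad
J_iF(\lambda)\coloneqq\frac12\int_0^1
(\partial_i^2F)(\lambda_1,\ldots,\theta\lambda_i,\ldots,\lambda_N)\diff\theta .
\]
The function $J_iF$ is again $C^\infty$ and even in each variable, and
$\|J_iF\|_{C^r}\le\|F\|_{C^{r+2}}$ for all $r$. Write
$\sqrt h\coloneqq(\sqrt{h_1},\ldots,\sqrt{h_N})$. In the interior of $S_N$, the
derivative of $F(\sqrt h)$ with respect to $h_i$ is $(J_iF)(\sqrt h)$. Starting
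from $F_N$ and iterating, we get
\[
\partial_{i_r}\cdots\partial_{i_1}f_N(h)=(J_{i_r}\cdots J_{i_1}F_N)(\sqrt h).
\]
The right-hand side is continuous on $S_N$ and bounded by $\|F_N\|_{C^{2r}}$.
In view of \eqref{eq:FN}, the proposition is proved. \qed

\subsection{Proof of Lemma \ref{lem:bias}}

All implied constants in this proof depend only on $(m,T,K)$. Put
$y\coloneqq\bE Y_1$ and $\xi_j\coloneqq Y_j-y$, so that $\bE\xi_j=0$ and
$|\xi_j|_1\le2T$. For $k\in\bN$ and $s\ge0$ with $ks\le1$, define
\[
u_k(s)\coloneqq\bE f\big(y+s(\xi_1+\cdots+\xi_k)\big).
\]
The argument of $f$ is a convex combination of $y,Y_1,\ldots,Y_k$, so it lies
in $S_N$. The quantity to be expanded is $u_n(1/n)$. Let $\Delta$ be the
forward difference in the index, $\Delta u_k\coloneqq u_{k+1}-u_k$.

\smallskip
\textit{Step 1: for $0\le r\le m+1$ and $(k+r)s\le1$, we have}
\begin{equation}\label{eq:diff}
|\Delta^ru_k(s)|\le K(2Ts)^{2r}.
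\end{equation}
This is clear if $r=0$ or $s=0$. Otherwise, for $\theta\in[0,s]^r$, let
\[
H(\theta)\coloneqq y+s\sum_{j=1}^k\xi_j+\sum_{j=1}^r\theta_j\xi_{k+j}\in S_N,
\qquad g(\theta)\coloneqq\bE f(H(\theta)).
\]
At a vertex of the cube with $l$ non-zero coordinates, $g$ takes the value
$u_{k+l}(s)$. Hence
\[
\Delta^ru_k(s)=\sum_{l=0}^r(-1)^{r-l}\binom rl u_{k+l}(s)
=\int_{[0,s]^r}\partial_1\cdots\partial_rg(\theta)\diff\theta .
\]
The integrand equals $\bE[D^rf(H(\theta))(\xi_{k+1},\ldots,\xi_{k+r})]$. It
vanishes as soon as some $\theta_j$ is zero, because the centered vector
$\xi_{k+j}$ is then independent of $H(\theta)$ and the other $\xi_i$, taken
together. The integrand is therefore itself the integral of
$\partial_1^2\cdots\partial_r^2g$ over $\prod_j[0,\theta_j]$. By \eqref{eq:l1},
$|\partial_1^2\cdots\partial_r^2g|\le K(2T)^{2r}$, and \eqref{eq:diff} follows.

\smallskip
\textit{Step 2: expansion.} Let $n>m$. Newton's formula with remainder, which
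follows by induction on $m$ from $\Delta^m u_k=\Delta^m u_0+\sum_{i<k}
\Delta^{m+1}u_i$, reads
\[
u_n=\sum_{r=0}^m\binom nr\Delta^ru_0
+\sum_{k=0}^{n-m-1}\binom{n-1-k}{m}\Delta^{m+1}u_k .
\]
The weights in the last sum add up to $\binom n{m+1}\le n^{m+1}$. Taking
$s=1/n$ and using \eqref{eq:diff}, we get
\begin{equation}\label{eq:newton}
u_n(1/n)=\sum_{r=0}^m\binom nr\Delta^ru_0(1/n)+\cO(n^{-m-1}).
\end{equation}

Fix $r\le m$. The function $\Delta^ru_0$ is a linear combination of
$u_0,\ldots,u_r$. By \eqref{eq:l1}, its derivatives up to order $2m+1$ are
$\cO(1)$ on $[0,1/m]$. By \eqref{eq:diff}, those of order less than $2r$ vanish
at $0$. Taylor's formula thus gives
\[
\Delta^ru_0(s)=s^{2r}Q_r(s)+\cO(s^{2m+1}),
\]
where $Q_r$ is a polynomial of degree at most $2m-2r$ with $\cO(1)$
coefficients. Since $\binom nr\le n^m$, \eqref{eq:newton} becomes
\[
u_n(1/n)=\sum_{r=0}^m\binom nr n^{-2r}Q_r(1/n)+\cO(n^{-m-1}).
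\]
The sum is a polynomial in $1/n$ of degree at most $2m$ with $\cO(1)$
coefficients. We let $P$ consist of its terms of degree at most $m$; the others
are $\cO(n^{-m-1})$. Enlarging $C$ takes care of $n\le m$. \qed

\begin{remark}
By uniqueness of the $C_i$, the whole sequence $\{P_N\}$ converges. For $m=1$,
the polynomial constructed above is
$P(s)=f(y)+\frac s2\bE[D^2f(y)(\xi_1,\xi_1)]$, so that
\[
C_1=\frac{T^2}{2}\lim_{N\to\infty}
\Big\{\frac1N\sum_{i=1}^N\partial_i^2f_N
-\frac1{N^2}\sum_{i,j=1}^N\partial_i\partial_jf_N\Big\}
\Big(\frac TN,\ldots,\frac TN\Big).
\]
The expansion of order $m$ uses derivatives of $F_N$ up to order $4m+4$, a
number we have not tried to lower. A remark in \cite[Section 3]{JL} expresses
$C_1$ through the solution of the master PDE and discusses finite regularity
for $m=1$. These complements are not part of Theorem \ref{thm:main}, and we do
not rederive them.
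\end{remark}

\section{Proofs of auxiliary results in Section \ref{sec:calc}}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:schwarz}]
By a \emph{derivation} we mean a partial derivative in a real variable or an
entry of $\partial_\mu$. We show that, for any derivation $A$, the function
$AG$ exists and is the element of $\cD(U)$ obtained by inserting $A$ at its
prescribed place in \eqref{eq:mixed}. We use induction on the number of
derivations in $G$. If $A$ is already at its place, in particular if $G=U$,
there is nothing to prove. Otherwise $G=A'G'$, where the last derivation $A'$
in $G$ should be performed after $A$. By the induction hypothesis, $AG'$ is in
$\cD(U)$, and then so is $A'AG'$. It suffices to check that $AA'G'$ exists and
equals $A'AG'$. We display only the relevant variables.

Suppose first that $A=\partial_z$ for a real variable $z$. We apply $A'$ to the
identity $G'(z)-G'(z_0)=\int_{z_0}^zAG'(\zeta)\diff\zeta$ and obtain
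\[
A'G'(z)-A'G'(z_0)=\int_{z_0}^zA'AG'(\zeta)\diff\zeta .
\]
If $A'$ is a partial derivative, this is ordinary differentiation under the
integral sign. If $A'$ is an entry of $\partial_\mu$, it follows from
\eqref{eq:mv} for $AG'(\zeta)$, whose remainder is uniform in $\zeta$, and from
the uniqueness of continuous versions of L-derivatives. As $A'AG'$ is
continuous, we can differentiate in $z$, which gives the claim.

Suppose next that $A$ is an entry of $\partial_\mu$, so that $A'=\partial_z$
for a coordinate $z$ of some $v_j$. We write the first line of \eqref{eq:mv}
for $G'$ and differentiate it in $z$. Since $\partial_z\partial_\mu G'$ is
bounded and Lipschitz in $(z,\mu,v)$,
\[
\partial_zG'(\cL(X+Y))-\partial_zG'(\cL(X))
=\bE\big[\partial_z\partial_\mu G'(\cL(X);X)\cdot Y\big]+\cO(\|Y\|_2^2).
\]
This says that $\partial_zG'$ has the L-derivative $\partial_z\partial_\mu G'$.
\end{proof}

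\begin{proof}[Proof of Lemma \ref{lem:chain}]
As in \cite{BLPR,CST}, we express measure derivatives through independent
copies. Let $X^{(1)},X^{(2)},\ldots$ be independent copies of the family $X$,
defined on an auxiliary probability space with expectation $\tilde\bE$. By
dominated convergence, $\lambda\mapsto X(\lambda)$ is $C^1$ as a map into
$L^2$. Let $G\in\cD(U)$ and let $w$ collect its real variables. By Lemma
\ref{lem:schwarz} and \eqref{eq:mv}, the map
$(w,\lambda)\mapsto G(w,\cL(X(\lambda)))$ is $C^1$, and for any $j\ge1$,
\begin{equation}\label{eq:first}
\partial_{\lambda_i}\big\{G(w,\cL(X))\big\}
=\tilde\bE\big[\partial_\mu G(w,\cL(X);X^{(j)})\cdot
\partial_{\lambda_i}X^{(j)}\big].
\end{equation}

We claim that, for $|\alpha|=r\ge1$, the derivative $\partial^\alpha U[W]$ is a
sum of terms of the form
\begin{equation}\label{eq:term}
\tilde\bE\Big[G\big(t,X,\cL(X);X^{(1)},\ldots,X^{(q)}\big)\,
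\partial^{\beta_1}V_1\cdots\partial^{\beta_l}V_l\Big],
\end{equation}
whose number is bounded in terms of $(r,d)$ only. Here $G\in\cD(U)$ involves at
most $r$ derivations, $q\le r$, the multi-indices $\beta_1,\ldots,\beta_l$ are
non-zero with sum $\alpha$, and each $V_i$ is either $t$ or a coordinate of one
of $X,X^{(1)},\ldots,X^{(q)}$.

Indeed, $U[W]$ itself has the form \eqref{eq:term} with $q=l=0$. A further
derivative $\partial_{\lambda_i}$ of \eqref{eq:term} falls on one of the $l$
factors, or on one of the $1+d(q+1)$ real arguments of $G$, or on its measure
argument. In the last case we use \eqref{eq:first} with $j=q+1$, which gives
$d$ terms. By Lemma \ref{lem:schwarz}, all the resulting terms have the form
\eqref{eq:term}. Differentiation under $\tilde\bE$ is allowed because the
elements of $\cD(U)$ are bounded and the suprema in Definition \ref{def:family}
have moments of all orders. This proves the claim. The same bounds show that
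each term is continuous in $\lambda$ and that its supremum over $\lambda$ lies
in every $L^p$.

Finally, by Jensen's and H\"older's inequalities, the $L^p$ norm of
\eqref{eq:term} is at most
\[
\sup|G|\ \prod_{i=1}^l\|\partial^{\beta_i}W\|_{pl}.
\]
The terms with $l=1$ have $\beta_1=\alpha$ and give the first term on the
right-hand side of \eqref{eq:chain}. The others have $2\le l\le r$ and
$1\le|\beta_i|<r$, and they give the second one.
\end{proof}

\end{document}
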